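\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\LL{\mathcal L}
\def\N{\mathcal N}
\def\PP{\mathcal P_*}
\def\d{\,\mathrm d}
\def\vb{v_\star}
\def\eps{\varepsilon}

\title{Free cooling of granular gases with arbitrary restitution coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cooling law of the homogeneous Boltzmann equation for inelastic hard spheres when the restitution coefficient is an arbitrary Borel function of the impact velocity and the initial datum is an arbitrary probability measure with finite energy. The true cooling rate eventually agrees, up to an absolute factor, with the rate computed on a Maxwellian. The ratio of the two rates tends to one whenever slow collisions are asymptotically elastic. This removes every structural hypothesis from the generalized Haff's law of Alonso and Lods. It also covers gases that are exactly elastic below a threshold velocity. For these the temperature decays like $1/\log t$, and we obtain a three-term expansion.
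\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}
In a granular gas, a collision reverses the normal component of the relative velocity and multiplies it by a restitution coefficient $e\in[0,1]$. For real materials $e=e(r)$ depends on the impact velocity $r$ \cite{BP}. A dilute, spatially homogeneous gas of such spheres obeys
\begin{equation}\label{BE}
\partial_tf=\mathcal Q_e(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $f_t$ is a probability measure on $\R^3$ with zero mean and $\mathcal Q_e$ is the hard-sphere operator of Section~\ref{model}. The energy and the temperature,
\[
\E(t)=\int|v|^2\d f_t,\qquad \theta(t)=\E(t)/3,
\]
are nonincreasing, and the problem is to find their rate of decay.

For constant $e<1$, Haff \cite{Ha} predicted the rate $t^{-2}$, and Mischler and Mouhot \cite{MM1} proved it. For viscoelastic spheres, Schwager and P\"oschel \cite{SP} predicted $t^{-5/3}$. The main theorem of Alonso and Lods \cite{AL1} contains both cases:
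\begin{equation}\label{AL}
c(1+t)^{-\frac2{1+\gamma}}\le\E(t)\le C(1+t)^{-\frac2{1+\gamma}}
\qquad\text{if }1-e(r)\sim\mathfrak a\,r^\gamma\text{ as }r\to0 .
\end{equation}
It requires $f_0\in L^1_3\cap L^p$ with $p>1$. It also requires that $e$ be $\mathcal C^1$, that $re(r)$ be increasing, that the energy dissipation function be convex, and some conditions as $r\to\infty$. In \cite{AL2} the $L^p$ bound is replaced by finite entropy, or by weak inelasticity. For $\gamma>0$, smooth $e$ and smooth data, the rescaled solution converges to a Maxwellian \cite{AL3}, and this identifies the constant in \eqref{AL}. For constant $e$ close to $1$, convergence to a self-similar state is proved in \cite{MM2}. The Cauchy theory is developed in \cite{MMR}, and measure solutions of a one-dimensional model are studied in \cite{ABCL}.

All these cooling laws assume a power behavior of $1-e$ at the origin, so that collisions at thermal speed govern the dissipation. This excludes the threshold model, in which collisions are elastic below some velocity $r_0$. A cold gas then loses energy only through rare collisions in the tail of its distribution. P\"oschel, Brilliantov and Schwager \cite{PBS} derived a $1/\log t$ law for this model, in the plane, by assuming that the distribution is Maxwellian. They pointed out that the tail should be underpopulated, and left open whether this changes the behavior at late times.

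\subsection{Main results and methodology}
Throughout, $e:(0,\infty)\to[0,1]$ is a Borel function that is not almost everywhere equal to $1$. The initial datum $f_0$ is a probability measure with zero mean and $0<\E(0)<\infty$. Nothing else is assumed. Define the \emph{mean inelasticity} at temperature $\theta$ by
\begin{equation}\label{eps}
\eps(\theta)=\int_0^\infty\Big(1-e\big(2\sqrt{\theta s}\big)^2\Big)\,s\exp(-s)\d s\in(0,1].
\end{equation}
If the distribution were Maxwellian, the temperature would solve
\begin{equation}\label{ODE}
\dot\Theta=-\kappa\,\eps(\Theta)\,\Theta^{3/2},\qquad\kappa=\frac4{3\sqrt\pi}.
\end{equation}
Let $\Theta_a$ be the solution of \eqref{ODE} with $\Theta_a(0)=a>0$. It is positive and decreases to $0$.

\begin{theo}\label{main}
There is an absolute constant $C\ge1$ such that every solution of \eqref{BE} has the following properties.
\begin{enumerate}
\item With $a=\big(\int|v|\d f_0\big)^2$,
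\[
C^{-1}\,\Theta_a(Ct)\le\theta(t)\le C\,\Theta_{\theta(0)}(t/C)\qquad\forall t\ge0 .
\]
\item For all sufficiently large $t$, the ratio $\mathcal R=-\dot\theta/\big(\kappa\,\eps(\theta)\theta^{3/2}\big)$ satisfies
\[
C^{-1}\le\mathcal R(t)\le C,\qquad|\mathcal R(t)-1|\le C\,\eps(\theta(t))^{1/30}.
\]
\end{enumerate}
\end{theo}

If $1-e(r)$ is comparable to $r^\gamma$ near $0$, then $\eps(\theta)$ is comparable to $\theta^{\gamma/2}$ for bounded $\theta$. Part (1) then gives \eqref{AL} without the other hypotheses of \cite{AL1}. The lower constant depends on the initial mean speed. Appendix~A shows that it cannot depend on $e$ and $\E(0)$ alone, as was stated in \cite{AL1}. Part (2) gives exact asymptotics.

\begin{cor}\label{exact}
Assume that $e(r)\to1$ as $r\to0$. Then the law of $v/\sqrt{\theta(t)}$ under $f_t$ converges weakly to the standard Maxwellian, and
\begin{equation}\label{clock}
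\int_{\theta(t)}^1\frac{\d s}{\eps(s)s^{3/2}}\sim\kappa\,t\qquad(t\to\infty).
\end{equation}
In particular:
\begin{enumerate}
\item If $1-e(r)\sim\mathfrak a\,r^\gamma$ as $r\to0$, with $\mathfrak a,\gamma>0$, then
\[
\theta(t)\sim\Big(2^\gamma(1+\gamma)\,\Gamma\big(2+\tfrac\gamma2\big)\,\kappa\,\mathfrak a\,t\Big)^{-\frac2{1+\gamma}}.
\]
\item If $e=1$ on $(0,r_0)$ and $1-e(r)^2\sim\mathfrak a\,(r-r_0)^q$ as $r\downarrow r_0$, with $r_0,\mathfrak a>0$ and $q\ge0$, then
\[
\frac{r_0^2}{4\theta(t)}=\log t+\Big(\frac32-q\Big)\log\log t+\log\Big(\kappa\,\mathfrak a\,\Gamma(q+1)\big(\tfrac{r_0}2\big)^{q+1}\Big)+o(1).
\]
\end{enumerate}
\end{cor}

The case $q=0$ answers the question of \cite{PBS} for the homogeneous equation in three dimensions: the depletion of the tail does not affect even the constant term.

Two points are left open. When $e(0^+)<1$, we confine $t^2\theta(t)$ between bounds that are eventually independent of $f_0$, but we do not prove that it converges. We have also not optimized the exponent $1/30$.

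The proof has three steps.
\begin{enumerate}
\item A differential inequality for the mean speed prevents concentration of the rescaled solution. Together with the Povzner estimates of \cite{BGP,AL1}, it bounds all rescaled moments by absolute constants (Section~\ref{apriori}).
\item If the gas loses energy at rate at most $\delta$ during $\log^2(1/\delta)$ collision times, it comes within $\delta^{0.99}$ of a Maxwellian in a norm dual to $\mathcal C^2$. This norm is suitable because in it $\mathcal Q_e-\mathcal Q_1$ is controlled by the energy dissipation, however rough $e$ is. We combine a strong and a weak norm on test functions, as in the perturbation theory of transfer operators \cite{KL}. Derivative bounds for the dual linearized hard-sphere equation were used earlier by Norris \cite{No}.
\item The dissipation is itself at most of order $\delta$, so step 2 alone says nothing about its relative error. A nearly sharp Gaussian tail bound, proved by the moment method of \cite{Bo,BGP}, improves the error to $\delta^{31/30}$ (Section~\ref{slow}). An iteration then concludes the proof (Section~\ref{end}).
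\end{enumerate}

\subsection{Notations}
We write $\langle v\rangle=\sqrt{1+|v|^2}$, $k=1-e^2$ and $m_p=\int|v|^{2p}\d f$. The standard Maxwellian is $M=(2\pi)^{-3/2}\exp(-|v|^2/2)$. Matrices carry the operator norm. Double integrals against $\d f\d f_\star$ are taken in $(v,\vb)$. Constants $c,C$ are positive and absolute, and $C_p$ depends only on $p$.

\section{Preliminaries}

\subsection{The kinetic model}\label{model}
Let $u=v-\vb$ and $\widehat u=u/|u|$. For $\sigma\in\mathbb S^2$ write $\frac12(u-|u|\sigma)=rn$ with $r\ge0$ and $|n|=1$. Then $r=u\cdot n$ is the impact velocity, and the outgoing velocities are
\[
v'=v-\beta rn,\qquad\vb'=\vb+\beta rn,\qquad\beta=\frac{1+e(r)}2\in\Big[\frac12,1\Big].
\]
Let $\d\sigma$ be the uniform probability on $\mathbb S^2$, and $\d n$ the uniform probability on the circle $\{n\in\mathbb S^2:u\cdot n=r\}$. Since $r^2/|u|^2$ is uniformly distributed on $[0,1]$,
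\begin{equation}\label{A}
\begin{split}
\A_e[\psi](v,\vb)&:=|u|\int\big(\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)\big)\d\sigma\\
&=\frac2{|u|}\int_0^{|u|}r\d r\int\big(\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)\big)\d n .
\end{split}
\end{equation}
The second form shows that $\A_e[\psi]$ is continuous whenever $\psi$ is, even if $e$ is not. The collision operator is defined by
\[
\int\psi\d\mathcal Q_e(f,f)=\frac12\iint\A_e[\psi]\d f\d f_\star .
\]
A collision dissipates the energy $k(r)r^2/2$. Hence $\dot\E=-\D(f_t)$, where
\begin{equation}\label{D}
\D(f)=\iint\Psi_e(u)\d f\d f_\star=\frac12\int_0^\infty k(r)r^3\N_f(r)\d r,
\end{equation}
\[
\Psi_e(u)=\frac1{2|u|}\int_0^{|u|}k(r)r^3\d r\le\frac{|u|^3}8,\qquad
\N_f(r)=\iint\frac{\mathbf 1_{|u|>r}}{|u|}\d f\d f_\star .
\]
A direct computation gives $\N_M(r)=\pi^{-1/2}\exp(-r^2/4)$ and $\D(M)=3\kappa\,\eps(1)$. By scaling, this is the origin of \eqref{ODE}.

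\subsection{Povzner-type inequalities}
Put $E=|v|^2+|\vb|^2$, and let $B$ be the closed ball with diameter $[v,\vb]$. Every $x\in B$ satisfies $|x|^2\le E$.

\begin{lemme}\label{coll}
For all $v,\vb\in\R^3$, $p\ge1$ and $\phi\in\mathcal C^2(\R^3)$,
\begin{align}
\A_e[\,|\cdot|\,]&\ge\tfrac19|u|^2-8|v||\vb|,\label{c1}\\
\int\big(|v'|^{2p}+|\vb'|^{2p}\big)\d\sigma&\le\frac8{p+1}E^p,\label{c2}\\
\big|\A_e[\phi]-\A_1[\phi]\big|&\le6\,\Psi_e(u)\sup_B|D^2\phi|.\label{c3}
\end{align}
\end{lemme}

\begin{proof}
For \eqref{c1} we may assume $|\vb|\le|v|$. The function $s\mapsto|u-sn|+s$ is nondecreasing and $\beta\ge\frac12$. Therefore
\[
|v'|+|\vb'|-|v|-|\vb|\ge\sqrt{|u|^2-\tfrac34r^2}+\frac r2-|u|-4|\vb|.
\]
The first two terms on the right have averages $\frac79|u|$ and $\frac13|u|$. Multiplying by $|u|\le2|v|$ gives \eqref{c1}.

For \eqref{c2} we follow \cite[Section 2.4]{AL1}. With $U=\frac12(v+\vb)$ and $\omega=(1-\beta)\widehat u+\beta\sigma$, the outgoing velocities are $U\pm\frac12|u|\omega$. We have $|\omega|\le1$ and $|U||u|\le E/2$. Also $|\widehat U\cdot\omega|\le\frac12(1+s)$, where $s=|\widehat U\cdot\sigma|$ is uniform on $[0,1]$. Hence $|v'|^2$ and $|\vb'|^2$ are at most $E(3+s)/4$. Integrating in $s$ gives \eqref{c2}.

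For \eqref{c3} let $H=\sup_B|D^2\phi|$ and $g(s)=\int\big(\phi(v-sn)+\phi(\vb+sn)\big)\d n$ for $0\le s\le r$. All the points involved lie in $B$, and $\int n\d n=r\widehat u/|u|$. Thus
\[
|g'(s)|\le\frac r{|u|}\,|\nabla\phi(\vb)-\nabla\phi(v)|+2sH\le3rH .
\]
It follows that $|g(\beta r)-g(r)|\le\frac32(1-e(r))r^2H\le\frac32k(r)r^2H$. Insert this in \eqref{A}.
\end{proof}

\subsection{On the Cauchy problem}
A \emph{solution} is a weakly continuous family $(f_t)_{t\ge0}$ of probability measures with zero mean such that
\begin{itemize}
\item $\E$ is continuous on $[0,\infty)$, and every moment is locally bounded on $(0,\infty)$;
\item \eqref{BE} holds for $t>0$ against continuous functions of polynomial growth.
\end{itemize}
The solutions of \cite{MMR}, which are those studied in \cite{AL1}, belong to this class. Uniqueness will not be needed. Since $\mathcal Q_e$ is quadratic and loses one moment, $f_t$ and $\partial_tf_t$ are locally Lipschitz on $(0,\infty)$ in every polynomially weighted total variation norm.

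\begin{lemme}
For every integer $p\ge31$,
\begin{equation}\label{mp}
\dot m_p\le-\frac12m_{p+1/2}+\frac8{p+1}\sum_{j=1}^{p-1}\binom pj m_{j+1/2}\,m_{p-j},
\end{equation}
\begin{equation}\label{creation}
m_p(t)\le C_p\big(\E(s)^p+(t-s)^{-2p}\big)\qquad(0\le s<t).
\end{equation}
\end{lemme}

\begin{proof}
Use \eqref{c2} and $|u|\le|v|+|\vb|$ in the gain term, and $\int|u|\d f_\star\ge|v|$ in the loss term. This gives \eqref{mp} with $-m_{p+1/2}$ as first term and with the sum running over $0\le j\le p$. The terms $j=0$ and $j=p$ contribute at most $\frac{16}{p+1}m_{p+1/2}\le\frac12m_{p+1/2}$, which proves \eqref{mp}.

Each remaining product is at most $m_1m_{p-1/2}$, by log-convexity of the moments. The inequalities of H\"older and Young then give
\[
\dot m_p\le-\tfrac14m_p^{1+1/(2p)}+C_p\,\E(s)^{p+1/2}\qquad\text{for }t>s,
\]
and \eqref{creation} follows.
\end{proof}

Solutions exist for every $e$ and $f_0$. Suppose first that $f_0$ has compact support, and replace the factor $|u|$ in the first line of \eqref{A} by $\min(|u|,R)$. Picard iteration in weighted total variation norms solves this equation. Since $|v'|^{2p}+|\vb'|^{2p}\le E^p$, we have $\dot m_p\le C_p\sqrt{\E(0)}\,m_p$ for integer $p$, uniformly in $R$. Ascoli's theorem and the continuity of $\A_e[\psi]$ give a solution as $R\to\infty$. For general $f_0$, approximate by centered, compactly supported measures with converging energy, and pass to the limit using \eqref{creation}. The limit satisfies $\E(t)\le\E(0)$, so $\E$ is continuous at $0$ by lower semicontinuity.

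\subsection{Self-similar variables}\label{scaling}
Define the collision time $\tau$ and the \emph{actual inelasticity} $\eta\ge0$ by
\begin{equation}\label{eta}
\tau(t)=\int_0^t\sqrt{\theta(s)}\d s,\qquad\dot\theta=-\kappa\,\eta\,\theta^{3/2}.
\end{equation}
Thus $\frac{\mathrm d}{\mathrm d\tau}\log\theta=-\kappa\eta$ and $\mathcal R=\eta/\eps$. We often regard $\theta$, $\eta$ and $\eps=\eps(\theta)$ as functions of $\tau$.

Dividing velocities by $\sqrt{\theta_0}$ and multiplying time by $\sqrt{\theta_0}$ transforms a solution into a solution with coefficient $e(\sqrt{\theta_0}\,\cdot)$. It leaves $\tau$, $\eta$ and $\eps$ unchanged. Our constants do not depend on $e$, so we may normalize the temperature to $1$ at any chosen time.

\section{Free cooling of granular gases: a priori estimates}\label{apriori}

\subsection{Bounds on the moments}

\begin{propo}\label{mom}
We have $\theta(t)>0$ for all $t$, and $\tau(t)\to\infty$. Moreover,
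\[
\theta|_{\tau=2}\ge c\,m_{1/2}(0)^2,\qquad m_p\le C_p\,\theta^p\quad\text{for all }\tau\ge2,\ p>0 .
\]
\end{propo}

\begin{proof}
Let $m=m_{1/2}\le\sqrt\E$. By \eqref{c1},
\[
\dot m\ge\tfrac19\E-4m^2 .
\]
Hence $\sqrt{\E(t)}\ge m(t)\ge m(0)/(1+4m(0)t)$, which proves the first two claims. We also get $\frac{\mathrm d}{\mathrm d\tau}\log m\ge-4\sqrt3$, which gives the bound at $\tau=2$.

Since $\E$ is nonincreasing, $q=m/\sqrt\E$ satisfies $\mathrm dq/\mathrm d\tau\ge\sqrt3\,(\frac19-4q^2)$. The right side exceeds $\frac1{12}$ when $q\le\frac1{12}$. Therefore $q\ge\frac1{12}$ for $\tau\ge1$. For $\tau\ge2$ it follows that
\[
\E(\tau)\ge m(\tau)^2\ge c\,m(\tau-1)^2\ge c\,\E(\tau-1).
\]
Apply \eqref{creation} between the collision times $\tau-1$ and $\tau$. They are separated by a physical time of at least $\theta(\tau-1)^{-1/2}$. This proves the moment bound for integers $p\ge31$, and H\"older's inequality gives it for all $p$.
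\end{proof}

Let $\PP$ be the set of probability measures with zero mean, $m_1\le3$, and $m_p\le C_p$ for all $p>0$, where the $C_p$ are the constants of Proposition~\ref{mom}. This set is weakly compact, and all moments are continuous on it. We fix a metric $\mathsf d$ for weak convergence.

\subsection{Slow variation of the mean inelasticity}
Put $L=1+\log(1/\eps)\ge1$.

\begin{lemme}\label{slowvar}
The function $\theta^2\eps(\theta)$ is nondecreasing, and $|\theta\eps'(\theta)|\le CL\eps$. Along any solution, for $\tau\ge2$,
\begin{equation}\label{L}
\eta\le CL^{-5},\qquad\Big|\frac{\mathrm d}{\mathrm d\tau}L^5\Big|\le C .
\end{equation}
\end{lemme}

\begin{proof}
We have $8\theta^2\eps(\theta)=\int_0^\infty k(r)r^3\exp(-r^2/4\theta)\d r$. This gives the monotonicity, and also
\[
\theta\eps'(\theta)=\int_0^\infty k(2\sqrt{\theta s})\,(s-2)\,s\exp(-s)\d s .
\]
Splitting the integral at $s=2L$ bounds it by $CL\eps$.

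For \eqref{L}, normalize $\theta=1$, so that $f\in\PP$. If $|u|\le\sqrt L$, split the next integral at $r=\eps^{1/4}$:
\[
\Psi_e(u)\le\int_0^{\sqrt L}k(r)r^2\d r\le\eps^{3/4}+8\eps^{3/4}\exp(L/4)\le C\sqrt\eps .
\]
The region $|u|>\sqrt L$ contributes at most $CL^{-5}$ to $\D(f)$, by the moment bounds. Hence $\eta\le CL^{-5}$. Finally, $|\mathrm dL/\mathrm d\tau|\le CL\eta\le CL^{-4}$.
\end{proof}

The main estimate is the following. Its proof occupies Sections \ref{linear} and \ref{slow}.

\begin{propo}\label{key}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. Let $0<\delta\le\delta_0$, $\ell=\log(1/\delta)$ and $\tau\ge2+\ell^2$. If $\eta\le\delta$ on $[\tau-\ell^2,\tau]$, then
\[
|\eta(\tau)-\eps(\tau)|\le\delta^{31/30}.
\]
\end{propo}

\section{Stability properties of the collision operator}\label{linear}

This section concerns elastic collisions only. For a measure $\mu$ put
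\[
\LL_\mu\phi(v)=\int\A_1[\phi](v,\vb)\d\mu(\vb).
\]
Then $\LL_M$ is the classical linearized operator, symmetric in $L^2(M)$. Let $\Pi$ be the orthogonal projection of $L^2(M)$ onto the span of $1,v_1,v_2,v_3,|v|^2$. We use $\Pi\LL_M=0$ and the spectral gap (see \cite{BM}): for some $\lambda_0>0$,
\begin{equation}\label{gap}
\int\phi\,\LL_M\phi\d M\le-\lambda_0\|\phi\|_{L^2(M)}^2\qquad\text{if }\Pi\phi=0 .
\end{equation}
From now on $\mu=\frac12(f+M)$ with $f\in\PP$, and $\nu(v)=\int|u|\d\mu(\vb)$. Note that $|v|\le\nu(v)\le|v|+2$.

\subsection{Pointwise estimates}

\begin{lemme}\label{pw}
There are absolute constants $\lambda,c_1\in(0,1)$ and $R_0$ such that, with $W=1+\lambda|v|^{62}$, the following holds. Let $0<b\le1$, and let $\phi\in\mathcal C^2$ satisfy $|D^2\phi|\le W$ and $|\phi|\le bW$. Then $\LL_\mu\phi\in\mathcal C^2$ and
\begin{align}
|\nabla\phi|\le C\sqrt b\,W,\qquad|\LL_\mu\phi|+|\nabla\LL_\mu\phi|&\le C\sqrt b\,\langle v\rangle W,\label{p1}\\
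|\LL_\mu\phi+\nu\phi|&\le(\nu-1)\,bW\qquad\text{for }|v|\ge R_0,\label{p0}\\
|D^2\LL_\mu\phi+\nu D^2\phi|&\le(\nu-c_1+C\sqrt b)\,W.\label{p2}
\end{align}
\end{lemme}

\begin{proof}
For elastic collisions, $v'=\frac12(v+\vb+|u|\sigma)$ and
\[
\A_1[\phi]=|u|G,\qquad G=2\int\phi(v')\d\sigma-\phi(v)-\phi(\vb).
\]
Differentiate in $v$ along a unit vector $\xi$, with $\sigma$ fixed. Then $\xi':=\partial_\xi v'=\frac12\big(\xi+(\widehat u\cdot\xi)\sigma\big)$ satisfies
\[
|\xi'|\le1,\qquad2\int|\xi'|^2\d\sigma=1-\tfrac12|\widehat u\times\xi|^2 .
\]
For $u\ne0$ we obtain
\begin{equation}\label{second}
\begin{split}
\partial_\xi^2\A_1[\phi]={}&|u|\Big(2\int D^2\phi(v')[\xi',\xi']\d\sigma-\partial_\xi^2\phi(v)\Big)\\
&+|\widehat u\times\xi|^2\Big(\int\sigma\cdot\nabla\phi(v')\d\sigma+\frac G{|u|}\Big)+2(\widehat u\cdot\xi)\,\partial_\xi G .
\end{split}
\end{equation}
Locally, $G=O(|u|^2)$ and $\partial_\xi G=O(|u|)$. So every term in \eqref{second} tends to $0$ with $u$, and $\A_1[\phi]$ is of class $\mathcal C^2$. The second line of \eqref{second} is at most $C\sup_B|\nabla\phi|$.

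We now choose $\lambda$. By \eqref{c2} with $p=31$ and the moment bounds,
\begin{equation}\label{gainW}
2\iint|u|\,|v'|^{62}\d\sigma\d\mu(\vb)\le\tfrac13|v|^{63}+C .
\end{equation}
Since $\mu\ge M/2$, restricting to $|\vb|\le1$ gives $\int|u\times\xi|^2|u|^{-1}\d\mu(\vb)\ge c/\langle v\rangle$. Consequently
\[
\nu W-2\iint|u|\,W(v')|\xi'|^2\d\sigma\d\mu(\vb)\ge\frac c{\langle v\rangle}+\lambda\Big(\frac23|v|^{63}-C\Big),
\]
with constants independent of $\lambda$. Fix $\lambda$ so small that the right side is positive everywhere. It is then at least $c_1W$ for some $c_1\in(0,1)$.

The weight $W$ varies by a bounded factor on unit balls. Taylor's formula with step $\sqrt b$ therefore gives $|\nabla\phi|\le C\sqrt b\,W$. Thus $\sup_B|\nabla\phi|\le C\sqrt b\,W(v)W(\vb)$. This proves the rest of \eqref{p1}, and integrating \eqref{second} against $\mu$ gives \eqref{p2}. Finally, \eqref{gainW} gives $|\LL_\mu\phi+\nu\phi|\le b\big(\frac\lambda3|v|^{63}+C\langle v\rangle\big)$, which implies \eqref{p0} for $R_0$ large.
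\end{proof}

\subsection{A contracted set of test functions}
For $b,b'>0$ define
\[
\K=\big\{\phi\in\mathcal C^2:\ \Pi\phi=0,\ \ |D^2\phi|\le W,\ \ |\phi|\le bW,\ \ \|\phi\|_{L^2(M)}\le b'\big\}.
\]
Fix a smooth $\chi:\R^3\to[0,1]$ that equals $1$ for $|v|\le1$ and $0$ for $|v|\ge2$. For $R\ge1$ put $\chi_R=\chi(\cdot/R)$ and
\[
\LL^R\phi=\chi_R\,\LL_\mu\phi-(1-\chi_R)\,\phi .
\]

\begin{propo}\label{contr}
There are positive absolute constants $b,b',c_2,d_0,R_1$ with the following property. Let $f\in\PP$, $\mathsf d(f,M)\le d_0$ and $R\ge R_1$. Then, for all $\phi\in\K$ and all $s>0$ small enough in terms of $R$,
\[
\phi+s\,(I-\Pi)\LL^R\phi\in(1-c_2s)\,\K .
\]
\end{propo}

\begin{proof}
Take $s\le1/(2R+2)$, so that $1-s\chi_R\nu-s(1-\chi_R)\ge0$. Since $|\nabla\chi_R|+|D^2\chi_R|\le C/\langle v\rangle$, estimates \eqref{p1} and \eqref{p2} give
\begin{equation}\label{k2}
|D^2(\phi+s\LL^R\phi)|\le\big(1-c_1s+Cs\sqrt b\big)W\le\big(1-\tfrac12c_1s\big)W,
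\end{equation}
once $b$ is fixed small enough.

The functions of $\K$ are uniformly Lipschitz on $\{|v|\le R_0+1\}$. We can therefore fix $b'$ so small that $|\phi|\le b/2$ on $\{|v|\le R_0\}$ for all $\phi\in\K$. Use this with \eqref{p1} for $|v|\le R_0$, and use \eqref{p0} for $|v|\ge R_0$. For small $s$ we obtain
\begin{equation}\label{k0}
|\phi+s\LL^R\phi|\le(1-s)\,bW .
\end{equation}

Next let $\omega=\sup_{\phi\in\K}\|\LL^R\phi-\LL_M\phi\|_{L^2(M)}$. We have
\[
\LL^R\phi-\LL_M\phi=\tfrac12\chi_R\,\LL_{f-M}\phi-(1-\chi_R)(\LL_M\phi+\phi).
\]
The functions $\langle v\rangle^{-63}\A_1[\phi](v,\cdot)$ and their gradients are bounded by $C\langle\vb\rangle^{63}$, uniformly in $v$ and in $\phi\in\K$. By Ascoli's theorem and the moment bounds, their integrals against $f-M$ tend to $0$ uniformly as $\mathsf d(f,M)\to0$. Thus $\omega$ is as small as we wish if $d_0$ is small and $R_1$ is large. By \eqref{gap},
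\begin{equation}\label{kL}
\|\phi+s\LL^R\phi\|_{L^2(M)}^2\le(1-2\lambda_0s)\,b'^2+2s\omega b'+Cs^2 .
\end{equation}
Finally, $\Pi\LL^R\phi=\Pi(\LL^R-\LL_M)\phi$ is a quadratic polynomial with coefficients $O(\omega)$. Subtracting $s\Pi\LL^R\phi$ adds at most $Cs\omega W$ to \eqref{k2} and \eqref{k0}, and it does not increase the norm in \eqref{kL}. It remains to take $\omega$ small in terms of $b$, $b'$, $c_1$ and $\lambda_0$.
\end{proof}

\section{High-energy tails and slow cooling}\label{slow}

In this section we assume the hypotheses of Proposition~\ref{key}, with $\delta$ small. Normalize the temperature to $1$ at the beginning of the interval $[\tau-\ell^2,\tau]$, and start the physical time there. By \eqref{eta} and Proposition~\ref{mom}, the interval becomes $[0,T]$ with $\ell^2\le T\le2\ell^2$, and
\begin{equation}\label{window}
f_t\in\PP,\qquad1-\delta\ell^2\le\theta(t)\le1,\qquad\D(f_t)\le3\delta\qquad(0\le t\le T).
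\end{equation}

\subsection{Approach to the Maxwellian}
We use the following theorem of Lu and Mouhot \cite[Corollary 1.9]{LM}. \emph{A strong measure solution of the elastic hard-sphere equation on $(-\infty,0]$ that has mass $1$, mean $0$ and temperature $1$ at all times is equal to $M$.} Here ``strong'' means continuous in the total variation norm with weight $\langle v\rangle^2$, and of class $\mathcal C^1$ in the total variation norm.

\begin{lemme}\label{weak}
As $\delta\to0$, $\sup_{\ell\le t\le T}\mathsf d(f_t,M)\to0$, uniformly over all coefficients and solutions satisfying \eqref{window}.
\end{lemme}

\begin{proof}
Otherwise there are $\delta_j\to0$, solutions $f^j$ and times $t_j\ge\ell_j$ such that $f^j_{t_j}$ stays away from $M$. The curves $s\mapsto f^j_{t_j+s}$, $-\ell_j\le s\le0$, lie in $\PP$ and are uniformly Lipschitz in total variation. A subsequence converges to a curve $(g_s)_{s\le0}$ in $\PP$ with temperature $1$ and $g_0\ne M$. By \eqref{c3} and \eqref{window}, $g$ solves the elastic equation against test functions in $\mathcal C_c^2$. The moment bounds make it a strong solution. This contradicts the theorem just quoted.
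\end{proof}

\begin{lemme}\label{close}
Let $h_t=f_t-M$ and $\|\phi\|=\sup(|\phi|+|D^2\phi|)$. If $\delta$ is small, then
\[
\Big|\int\phi\d h_T\Big|\le\delta^{0.99}\,\|\phi\|\qquad\forall\phi\in\mathcal C^2 .
\]
\end{lemme}

\begin{proof}
Let $\mu=\frac12(f_t+M)$. Since $\mathcal Q_1(M,M)=0$,
\[
\frac{\mathrm d}{\mathrm dt}\int\phi\d h_t=\int\LL_\mu\phi\d h_t+S_t(\phi),\qquad
S_t(\phi)=\frac12\iint\big(\A_e[\phi]-\A_1[\phi]\big)\d f\d f_\star .
\]
For $\phi\in\K$, estimate \eqref{c3}, H\"older's inequality and \eqref{window} give
\[
|S_t(\phi)|\le C\iint\Psi_e(u)W(v)W(\vb)\d f\d f_\star\le C\,\D(f_t)^{0.995}\le C\delta^{0.995}.
\]
The measure $h_t$ has zero mass, zero momentum and energy $O(\delta\ell^2)$. Hence $|\int\Pi\LL^R\phi\d h_t|\le C\delta\ell^2$. By \eqref{p1} and the moment bounds, $|\int(\LL_\mu-\LL^R)\phi\d h_t|\le C/R$. Take $R=1/\delta$. Uniformly in $\phi\in\K$,
\[
\int\phi\d h_{t+s}\le\int\big(\phi+s(I-\Pi)\LL^R\phi\big)\d h_t+Cs\,\delta^{0.995}+O(s^2).
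\]
The function $N(t)=\sup_{\phi\in\K}\int\phi\d h_t$ is Lipschitz and bounded by $C$. For $t\ge\ell$, Lemma~\ref{weak} allows us to apply Proposition~\ref{contr}. It follows that $\dot N\le-c_2N+C\delta^{0.995}$ almost everywhere on $[\ell,T]$. Since $T\ge\ell^2$, we get $N(T)\le C\delta^{0.995}$.

For general $\phi$, we have $(I-\Pi)\phi\in C\|\phi\|\,\K$ and $|\int\Pi\phi\d h_T|\le C\delta\ell^2\|\phi\|$. This concludes the proof.
\end{proof}

\subsection{Gaussian tails}

\begin{lemme}\label{tail}
Let $Q=2.2$. If $\delta$ is small, then $f_T(\{|v|\ge\rho\})\le C\exp(-\rho^2/Q)$ for $0\le\rho\le3\sqrt\ell$.
\end{lemme}

\begin{proof}
Since $Q>2$, we can fix $K$ such that $Z_p:=KQ^pp!\,(p+1)^{-2}$ is at least twice the Maxwellian moment $(2p+1)!!$ for every integer $p\ge0$. These numbers satisfy
\[
Z_{j+1}\le Q(j+1)Z_j,\qquad\sum_{j=0}^p\binom pjZ_jZ_{p-j}\le CZ_p,\qquad Z_p^{1/(2p)}\ge c\sqrt p .
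\]
Let $p_0\ge31$ be a constant to be chosen. By Lemma~\ref{weak}, if $\delta$ is small then $m_p\le Z_p$ on $[\ell,T]$ for all $p<p_0$. Put $t_{p_0-1}=\ell$.

Let $p\ge p_0$, and assume that $m_j\le Z_j$ on $[t_{p-1},T]$ for all integers $j<p$. Consider a time in this interval at which $m_p\ge Z_p$. For $j\le p-2$ we have $m_{j+1/2}\le\sqrt{m_jm_{j+1}}\le\sqrt{Qp}\,Z_j$. The term $j=p-1$ in \eqref{mp} is at most $24\,m_p^{1-1/(2p)}$. Therefore
\[
\dot m_p\le-\frac12m_p^{1+\frac1{2p}}+\frac{CZ_p}{\sqrt p}+24\,m_p^{1-\frac1{2p}}
\le\Big(-\frac12+\frac Cp\Big)m_p^{1+\frac1{2p}},
\]
where $C$ does not depend on $p_0$. Choose $p_0\ge4C$. Then $\frac{\mathrm d}{\mathrm dt}m_p^{-1/(2p)}\ge\frac1{8p}$ whenever $m_p\ge Z_p$. Since $Z_p^{-1/(2p)}\le C/\sqrt p$, it follows that $m_p\le Z_p$ from the time $t_p=t_{p-1}+C\sqrt p$ onwards.

By induction $t_p\le\ell+Cp^{3/2}$, and this is less than $T$ for $p\le5\ell$. Take $p=\lfloor\rho^2/Q\rfloor\le5\ell$. Chebyshev's inequality and Stirling's formula give $f_T(\{|v|\ge\rho\})\le Z_p\rho^{-2p}\le C\exp(-p)$.
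\end{proof}

\subsection{Proof of Proposition \ref{key}}
Write $f=f_T$ and $h=h_T$. We compare $\N_f$ with $\N_M$ in \eqref{D}.

\emph{Step 1: very small and very large impact velocities.}
Since $\N_f(r)\le1/r$, the range $r\le\delta^{0.4}$ contributes at most $\delta^{1.2}$ to $\D(f)$. By the Cauchy--Schwarz inequality and Lemma~\ref{tail}, the range $r\ge6\sqrt\ell$ contributes at most
\[
\iint|u|^3\mathbf 1_{|u|\ge6\sqrt\ell}\d f\d f_\star\le C\,f(\{|v|\ge3\sqrt\ell\})^{1/2}\le C\delta^2 .
\]
The same bounds hold for $M$. From now on $\delta^{0.4}\le r\le6\sqrt\ell$.

\emph{Step 2: smoothing.}
Let $\vartheta=\delta^{0.1}$. Fix a smooth nondecreasing function $\Xi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
g_-(u)=\frac1{|u|}\,\Xi\Big(\frac{|u|-r}{\vartheta r}\Big),\qquad
g_+(u)=\frac1{|u|}\,\Xi\Big(\frac{|u|-r}{\vartheta r}+1\Big).
\]
Then $g_-\le|u|^{-1}\mathbf 1_{|u|>r}\le g_+$. For $g=g_\pm$ and $\psi=M*g$,
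\[
\iint g\d f\d f_\star=\iint g\d M\d M_\star+2\int\psi\d h+\iint g\d h\d h_\star .
\]
The first term on the right lies between $\N_M((1+\vartheta)r)$ and $\N_M((1-\vartheta)r)$. It therefore equals $(1+O(\vartheta\ell))\N_M(r)$. The derivatives of $g$ up to order four are bounded by $C\vartheta^{-4}(r^{-1}+r^{-5})$. Applying Lemma~\ref{close} in each variable gives
\[
\Big|\iint g\d h\d h_\star\Big|\le C\delta^{1.58}(r^{-1}+r^{-5}).
\]

\emph{Step 3: the linear term.}
For $j\le2$,
\begin{equation}\label{psi}
|D^j\psi(v)|\le C\int_{|u|\ge(1-\vartheta)r}\langle u-v\rangle^2\exp\Big(-\frac{|u-v|^2}2\Big)\frac{\d u}{|u|}\le C .
\end{equation}
If $r\le1.95\sqrt\ell$, then $\N_M(r)\ge c\,\delta^{0.951}$, and Lemma~\ref{close} gives
\[
\Big|\int\psi\d h\Big|\le C\delta^{0.99}\le C\delta^{0.039}\N_M(r).
\]

If $r>1.95\sqrt\ell$, let $\rho=1.55\sqrt\ell$. Take a cutoff $\zeta$, with bounded derivatives, that equals $1$ for $|v|\le\rho$ and $0$ for $|v|\ge\rho+1$. For $v$ in the support of $\zeta$ and $\delta$ small, the integral in \eqref{psi} involves only $|u-v|\ge0.39\sqrt\ell$. Hence
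\[
\|\zeta\psi\|\le C\exp(-0.4\cdot0.39^2\,\ell)\le C\delta^{0.06}.
\]
We apply Lemma~\ref{close} to $\zeta\psi$ and Lemma~\ref{tail} to $(1-\zeta)\psi$. Since $1.55^2/Q>1.09$,
\[
\Big|\int\psi\d h\Big|\le C\delta^{1.05}+C(f+M)(\{|v|\ge\rho\})\le C\delta^{1.05}.
\]

\emph{Step 4: conclusion.}
Steps 2 and 3 show that
\[
|\N_f(r)-\N_M(r)|\le C\delta^{0.039}\N_M(r)+C\delta^{1.05}+C\delta^{1.58}(r^{-1}+r^{-5}).
\]
Integrate this against $k(r)r^3$, using $k\le1$ in the last two terms, and add Step 1. We get
\[
|\D(f)-\D(M)|\le C\delta^{0.039}\,\D(M)+C\delta^{1.04}.
\]
Since $\D(f)\le3\delta$, this first gives $\D(M)\le C\delta$, and then $|\D(f)-\D(M)|\le C\delta^{1.039}$.

Now $\D(f)=3\kappa\,\eta\,\theta(T)^{3/2}$ and $\D(M)=3\kappa\,\eps(1)$. By \eqref{window} and Lemma~\ref{slowvar}, replacing $\theta(T)^{3/2}$ by $1$ and $\eps(1)$ by $\eps(\theta(T))$ costs at most $C\delta^2\ell^3$. As $1.039>31/30$, the proposition follows for small $\delta$. \qed

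\section{Generalized Haff's law}\label{end}

\subsection{Proof of Theorem \ref{main}}
We first prove a quantitative form of part (2).

\begin{propo}\label{quant}
Every solution satisfies
\begin{align}
|\eta-\eps|&\le C\eps^{31/30}+C\exp(-\tau^{1/3})&&\text{for }\tau\ge2,\label{q1}\\
\eta&\ge c\,\eps-C\exp(-\tau^{1/3})&&\text{for }\tau>0.\label{q2}
\end{align}
\end{propo}

\begin{proof}
Fix $\tau\ge2$ and put $\Lambda=\min\{L(\tau),(\tau-2)^{1/3}\}$. For \eqref{q1} it suffices to prove $|\eta-\eps|\le C\exp(-\frac{31}{30}\Lambda)$. Since $\eta$ and $\eps$ are bounded, we may assume that $\Lambda$ is large.

On $J=[\tau-\Lambda^3,\tau]$, estimate \eqref{L} gives $L^5\ge\Lambda^5-C\Lambda^3\ge(\Lambda-1)^5$. Thus on $J$,
\[
\eps\le\delta_*/2,\qquad\eta\le\delta_1,\qquad\text{where }\delta_*=2\exp(2-\Lambda),\quad\delta_1=C\Lambda^{-5}\in[\delta_*,\delta_0].
\]
Define $\delta_{j+1}=\max\{\delta_*,2\delta_j^{31/30}\}$. This sequence is nonincreasing and reaches $\delta_*$ in $O(\log\Lambda)$ steps. Moreover $\log(1/\delta_j)\le\Lambda$.

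Suppose that $\eta\le\delta_j$ on $[\tau_j,\tau]\subset J$. Then Proposition~\ref{key} gives
\[
\eta\le\delta_*/2+\delta_j^{31/30}\le\delta_{j+1}\qquad\text{on }[\tau_j+\Lambda^2,\tau].
\]
The whole iteration uses a length $O(\Lambda^2\log\Lambda)$ of $J$, so $\eta\le\delta_*$ on $[\tau-\Lambda^2,\tau]$. One more application of Proposition~\ref{key} gives $|\eta(\tau)-\eps(\tau)|\le\delta_*^{31/30}$. This proves \eqref{q1}.

Inequality \eqref{q2} is trivial on any fixed bounded range of $\tau$, because $\eta\ge0$ and $\eps\le1$. It follows from \eqref{q1} when $\eps(\tau)\le\eps_0$, for a small absolute constant $\eps_0$. So assume that $\eps(\tau)>\eps_0$ and $\tau\ge2+\ell^2$, where $\ell=\log(1/\delta)$ and $\delta=\min\{\delta_0,\eps_0/2\}$.

By Proposition~\ref{key}, there is $\tau'\in[\tau-\ell^2,\tau]$ with $\eta(\tau')>\delta$. Normalize the temperature to $1$ at $\tau'$ and start the physical time there. Since $\eta\le C$, the collision time $\tau$ corresponds to some $t\le C$. The moment bounds give an absolute constant $R$ such that the region $|v|,|\vb|\le R$ contributes at least $\delta$ to $\D(f_0)$. Dropping the gain term in \eqref{BE} gives $f_t\ge\exp(-(|v|+2)t)f_0$. Hence $\D(f_t)\ge c$, and so $\eta(\tau)\ge c\ge c\,\eps(\tau)$.
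\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{L}, $L=O(\tau^{1/5})$ along each solution. Hence $\exp(-\tau^{1/3})=o(\eps^2)$ as $\tau\to\infty$, and part (2) follows from Proposition~\ref{quant}.

For part (1), let $I(t)=C\int_0^{\tau(t)}\exp(-s^{1/3})\d s$, with $C$ a large absolute constant. This function is bounded by an absolute constant. Lemma~\ref{slowvar} gives
\begin{equation}\label{mono}
\eps(x)\le(y/x)^2\eps(y)\qquad(0<x\le y).
\end{equation}
The function $y=\theta\exp(-I)$ satisfies $y\le\theta\le Cy$. By \eqref{q2} and \eqref{mono},
\[
\dot y\le-c\,\kappa\,\eps(\theta)\sqrt\theta\,y\le-c'\kappa\,\eps(y)y^{3/2}.
\]
Therefore $y(t)\le\Theta_{\theta(0)}(c't)$, which is the upper bound.

Let $t_2$ be defined by $\tau(t_2)=2$. By Proposition~\ref{mom}, there is an absolute $K\ge1$ such that $z=K\theta\exp(I)$ satisfies $z\ge a$ on $[0,t_2]$. We have $\theta\le z\le C\theta$. For $t\ge t_2$, \eqref{q1} and \eqref{mono} give $\dot z\ge-C\kappa\,\eps(z)z^{3/2}$. Hence $z(t)\ge\Theta_a(Ct)$ for all $t\ge0$, which is the lower bound.
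\end{proof}

\subsection{Application: exact cooling laws}

\begin{proof}[Proof of Corollary \ref{exact}]
Theorem~\ref{main}(1) gives $\theta(t)\to0$. By dominated convergence in \eqref{eps}, $\eps(\theta(t))\to0$. Theorem~\ref{main}(2) now gives $\eta/\eps\to1$, and integration in time proves \eqref{clock}. Since $\eta\to0$, the hypotheses of Section~\ref{slow} hold for each small $\delta$ once $\tau$ is large. Lemma~\ref{weak} then gives the convergence to $M$.

In case (1), $k(r)\sim2\mathfrak a r^\gamma$ at $0$ and $k(r)/r^\gamma$ is bounded. Hence $\eps(\theta)\sim2^{1+\gamma}\mathfrak a\,\Gamma(2+\frac\gamma2)\,\theta^{\gamma/2}$, and the claim follows from \eqref{clock}.

In case (2), put $x=r_0^2/(4\theta)$. The ratio $k(r)/(r-r_0)^q$ is bounded on $(r_0,\infty)$, so dominated convergence gives
\begin{align*}
\eps&=\exp(-x)\int_0^\infty k\big(r_0\sqrt{1+s/x}\big)(x+s)\exp(-s)\d s\\
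&\sim\mathfrak a\,\Gamma(q+1)(r_0/2)^q\,x^{1-q}\exp(-x).
\end{align*}
Moreover $\dot x=\frac12\kappa r_0\,\eta\sqrt x$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\Big(x^{q-3/2}\exp(x)\Big)\longrightarrow A:=\kappa\,\mathfrak a\,\Gamma(q+1)(r_0/2)^{q+1}.
\]
Thus $x+(q-\frac32)\log x=\log(At)+o(1)$. In particular $\log x=\log\log t+o(1)$, and the expansion follows.
\end{proof}

\section*{Appendix A: Dependence on the initial datum}
We show that the lower constant in \eqref{AL} cannot depend only on $e$ and $\E(0)$.

Let $e\in(0,1)$ be constant. Since $\A_e[|\cdot|^2](u,0)<0$ for $u\neq0$, continuity and homogeneity give an exponent $s\in(1,2)$ such that $\A_e[|\cdot|^s](u,0)\le0$ for all $u$. Translating all four velocities by $\vb$, we deduce
\[
\A_e[|\cdot|^s](v,\vb)\le C|v|^s|\vb|\qquad\text{for }|\vb|\le|v| .
\]
Hence $\dot m_{s/2}\le Cm_{s/2}\,m_{1/2}$. If $\E(0)=1$, it follows that $m_{s/2}(1)\le Cm_{s/2}(0)$. Also $m_{31}(1)\le C$, by \eqref{creation}.

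There are bounded, compactly supported, radial densities with $\E(0)=1$ and $m_{s/2}(0)$ arbitrarily small. By interpolation between $m_{s/2}(1)$ and $m_{31}(1)$, the energy $\E(1)$ is then arbitrarily small as well.

\end{document}
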